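\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\moniker}[1]{{\em (#1)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Sta}{\mathtt{S}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Tfill}{T_{\mathrm{full}}}

\begin{document}

\title[Fast mixing of Activated Random Walk]{An elementary proof of fast mixing for Activated Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine and Liang proved that Activated Random Walk on a Euclidean ball of $N$ sites in $\Z^d$, driven uniformly or at the center, mixes within $N+N^{1-1/(3d)}$ steps. We give a short, self-contained proof of this theorem and of the underlying tail bounds for the fill time of internal DLA. One argument covers every dimension. It uses a product supermartingale and three explicit test functions, and it needs neither estimates of the lattice Green function nor the divisible sandpile. The error term it gives is $O(N^{1-1/(2d)}\sqrt{\log N})$.
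\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Mixing of Activated Random Walk}

Activated Random Walk (ARW) models a system that is loaded slowly and relaxes in avalanches. Its critical behavior is expected to be universal, and in particular insensitive to the initial state. The mixing time measures how many particles must be added before that state is forgotten.

Levine and Liang \cite{LL} proved that on a lattice ball of $N$ sites, with central or uniform driving and arbitrary sleep rates,
\begin{equation}\label{eq:LL}
\tmix(\eps)\le N+N^{1-\frac1{3d}}
\end{equation}
once the ball is large enough. They reduce this to a bound on the time for internal DLA (IDLA) to fill the ball, and most of their work goes into that bound. For $d=1$ they follow the center of mass of the particles. For $d\ge2$ they adapt the method of Lawler, Bramson and Griffeath \cite{LBG}, using upper and lower estimates of the Green function. Central driving requires in addition a mean value inequality valid up to the boundary. They obtain it from the shape theorem for the divisible sandpile \cite{LP}, which in turn rests on the asymptotic expansion of the Green function of $\Z^d$.

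The closest later work is that of Bristiel and Salez \cite[Theorem 3]{BS}, who bound the fill time of any finite network in terms of the hitting probabilities of a single walk. They treat the ball with uniform driving by inserting classical Green function estimates. To apply their bound to central driving, one would still need the mean value inequality. For $d=1$ and a fixed sleep rate, Hoffman, Johnson, Junge and Meisel \cite{HJJM} found the asymptotic value of the mixing time, using the theory of layer percolation.

Our contribution is a direct proof of the two facts about hitting probabilities that \eqref{eq:LL} requires (Lemmas~\ref{l.mass} and~\ref{l.mean}). The first follows from the convexity of the Euclidean norm. The second, the mean value inequality, follows from Taylor's theorem and a choice of center. The only facts about random walk that we assume are optional stopping, the Markov property and reversibility.

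\subsection{The ARW process}

Let $V$ be a finite set, and let $P$ be a Markov transition matrix on $V$ together with an absorbing \textbf{sink} that can be reached from every site. Fix sleep rates $\lambda_v\in[0,\infty]$ and put $q_v=\lambda_v/(1+\lambda_v)\in[0,1]$.

In a \textbf{configuration}, each site of $V$ holds either one sleeping particle or some number, possibly zero, of active particles. A site $v$ with an active particle may be \textbf{fired}. If that particle is alone, it falls asleep with probability $q_v$. In all other cases one particle jumps from $v$ according to $P(v,\cdot)$. An arriving particle wakes a sleeper, and particles reaching the sink disappear. Since a $P$-walk reaches the sink almost surely, repeated firing turns any configuration $\sigma$ into a configuration $\Sta[\sigma]$ with no active particles.

Given such a sleeping configuration $\sigma_0$ and a \textbf{driving sequence} $u_1,u_2,\ldots$ of sites, independent of $\sigma_0$ and of the firing randomness, the \textbf{ARW process} is
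\[
\sigma_t=\Sta[\sigma_{t-1}+\delta_{u_t}],
\]
where $+\,\delta_v$ denotes the arrival of an active particle at $v$. We write $1_V$ for the configuration with one active particle at each site.

\subsection{Plan of the paper}

The rest of this section and Section~\ref{s.main} reduce mixing to the fill time. This reduction is due to Levine and Liang and uses a coupling of Shellef \cite{Sh}. We include a condensed proof for completeness. Section~\ref{s.ball} contains the new proof of the fill time bound (Theorem~\ref{t.fill}) and deduces \eqref{eq:LL} (Corollary~\ref{c.ball}).

\subsection{Instructions; Abelian property}

We use a version of the stacks of instructions in \cite{DF,RS}, arranged so as to allow $\lambda_v=\infty$. Give each site $v$ an infinite deck of cards. Each card names a destination drawn from $P(v,\cdot)$ and is \textbf{marked} with probability $q_v$, all independently. If $v$ starts with a sleeper, mark its top card. When $v$ is fired, a lone particle on a marked top card falls asleep and the card stays. Otherwise one particle jumps to the destination on the top card, which is discarded.

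Thus a sleeper always lies on a marked card. The next firing at its site finds at least two particles and ignores the mark. So no mark or destination is consulted twice, and firings have the correct conditional law whenever their order is chosen from the past.

Fix an initial configuration and a finite list of particles to be added. A \textbf{run} is a finite sequence of additions and firings after which all the particles have been added and none is active.

\begin{lemma}\moniker{Abelian property}\label{l.abelian}
Any two runs with the same decks end in the same configuration.
\end{lemma}

\begin{proof}
Let $n(v)$ be the number of cards discarded at $v$ in the second run. Suppose the first run exceeds one of these numbers, and stop it just before this first happens, say at $v$. Then $v$ has sent as many particles as in the whole second run, and has received no more. So it holds at least one particle, and at most as many as at the end of the second run. Hence it holds exactly one in both. In the second run that particle sleeps, so card $n(v)+1$ is marked. But a lone particle cannot jump from a marked card, a contradiction. By symmetry the two runs discard the same cards, so they leave the same number of particles at each site.
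\end{proof}

\subsection{Coupling ARW and IDLA}\label{s.coupling}

Let $A_0=\emptyset$. In \textbf{IDLA}, particle $t$ performs a $P$-walk from $u_t$ and stops at its first position $Y_t$ outside $A_{t-1}$, which may be $u_t$ or the sink. Set $A_t=(A_{t-1}\cup\{Y_t\})\cap V$ and
\[
\Tfill=\inf\{t: A_t=V\}.
\]
Each step of particle $t$ starts from a site where an earlier particle has stopped, so it is an ARW firing at which falling asleep is impossible. We may therefore begin a run from any $\sigma_0$ by building $A_t$ out of the first $t$ driving particles, leaving the particles of $\sigma_0$ where they are.

\section{Exact sampling and a strong stationary time}\label{s.main}

Let $\pi$ be the law of $\Sta[1_V]$, and let $\mu_t$ be the law of $\sigma_t$.

\begin{theorem}\moniker{Reduction to IDLA, after \cite{LL}}\label{t.sst}
For every driving sequence, $\pi$ is stationary for the ARW process. For all sleeping configurations $\sigma_0,\xi$,
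\begin{equation}\label{eq:sst}
\PP(\sigma_t=\xi,\ \Tfill\le t)=\pi(\xi)\,\PP(\Tfill\le t).
\end{equation}
Consequently $\|\mu_t-\pi\|_{TV}\le\PP(\Tfill>t)$.
\end{theorem}

\begin{proof}
Suppose that every site holds an active particle. Keep one particle at each site and walk the others to the sink, one at a time. They are never alone, so they cannot fall asleep. What remains is $1_V$, and stabilizing it gives a sample of $\pi$ independent of the past.

Apply this after adding particles at $u_1,\ldots,u_t$ to $1_V$. By Lemma~\ref{l.abelian} the result is also the state at time $t$ of the ARW process started from $\Sta[1_V]$. Hence $\pi$ is stationary.

Next start from $\sigma_0$, build $A_t$ as in Section~\ref{s.coupling}, and apply the first paragraph on the event $A_t=V$. By Lemma~\ref{l.abelian} this run ends in $\sigma_t$, which proves \eqref{eq:sst}. It follows that $\pi(\xi)-\mu_t(\xi)\le\pi(\xi)\PP(\Tfill>t)$. Summing positive parts gives the last claim.
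\end{proof}

In particular, $\pi$ is the only stationary law if $\Tfill<\infty$ almost surely. The \textbf{mixing time} is
\[
\tmix(\eps)=\min\bigl\{t:\max_{\sigma_0}\|\mu_t-\pi\|_{TV}\le\eps\bigr\}.
\]

\section{Bounds for the fill time}\label{s.ball}

Fix $d\ge1$. Let $B_r=\{y\in\Z^d:|y|<r\}$, where $|\cdot|$ is the Euclidean norm, and let $N=\#B_r$. Take $V=B_r$, and let $P$ be simple random walk with the complement of $B_r$ as the sink. In \textbf{central driving} every $u_t$ is $0$. In \textbf{uniform driving} the $u_t$ are independent and uniform on $B_r$. The letter $C$ denotes a constant that depends only on $d$ and may change from line to line.

\begin{theorem}\moniker{Tail of the fill time}\label{t.fill}
There is a constant $C_0=C_0(d)$ with the following property. Put $R=N$ for uniform driving and $R=(1+C_0\frac{\log r}{r})N$ for central driving. Then for all large $r$ and all integers $t\ge R$,
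\begin{equation}\label{eq:fill}
\PP(\Tfill>t)\le N\exp\Bigl\{-\frac r{2d}\bigl(\sqrt{t/R}-1\bigr)^2\Bigr\}.
\end{equation}
\end{theorem}

This contains Theorem 4 and Corollary 5 of \cite{LL}, as we now check.

\begin{corollary}\moniker{Fast mixing on the ball}\label{c.ball}
For central or uniform driving, the following hold once $r$ is large enough in terms of $d$, $\eps$ and $\alpha$.
\begin{itemize}
\item[(a)] For $0<\eps<1$ and every choice of sleep rates,
\[
\tmix(\eps)\le N+CN^{1-\frac1{2d}}\sqrt{\log N}\le N+N^{1-\frac1{3d}}.
\]
\item[(b)] If $d=1$ and $\alpha>\frac12$, then $\PP(\Tfill>N+N^\alpha)\le\exp(-r^{\alpha-1/2})$.
\item[(c)] If $d\ge2$ and $\alpha=1-\frac1{3d}$, then $\PP(\Tfill>N+N^\alpha)\le\exp(-r^{1/4})$.
\end{itemize}
\end{corollary}

\begin{proof}
Recall that $N$ has order $r^d$. For (a), apply Theorems~\ref{t.sst} and~\ref{t.fill} with
\[
t=\Bigl\lceil R\bigl(1+\sqrt{2d\log(N/\eps)/r}\,\bigr)^2\Bigr\rceil.
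\]
For (b) and (c), put $\delta=N^{\alpha-1}$ and $t=\lfloor(1+\delta)N\rfloor$. For large $r$ we have $\delta\ge r^{-1/2}$, hence $t/R\ge1+\delta/2$, and so $(\sqrt{t/R}-1)^2\ge\frac1{25}\min(\delta,\delta^2)$. The quantity $r\min(\delta,\delta^2)$ has order $r^{\min(\alpha,2\alpha-1)}$ in (b) and $r^{1/3}$ in (c). Each is a higher power of $r$ than the one claimed, which absorbs the constants and the factor $N$ in \eqref{eq:fill}.
\end{proof}

\subsection{A concentration inequality}

In this subsection $V$ and $P$ are arbitrary and the $u_t$ are independent and identically distributed. Fix $z\in V$. Let $h(y)$ be the probability that a $P$-walk from $y$ visits $z$, so that $h(z)=1$ and $h$ vanishes at the sink. Put
\[
H=\sum_{y\in V}h(y),\qquad p=\EE\,h(u_1).
\]
As long as $z$ is empty, each particle adds $p$ on average to $\sum_{y\in A_t}h(y)$, a sum that can never exceed $H$. This is the martingale method of Jerison, Levine and Sheffield \cite{JLS1,JLS2}; see also \cite{BSY}. We use it in multiplicative form. The result is a tail version of the upper bound in \cite[Theorem 3]{BS}, which involves the same two statistics.

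\begin{lemma}\moniker{Probability of a hole}\label{l.hole}
If $tp\ge H$, then
\[
\PP(z\notin A_t)\le\exp\bigl\{-(\sqrt{tp}-\sqrt H)^2\bigr\}.
\]
\end{lemma}

\begin{proof}
For $0\le\theta<1$ define
\[
Z_t=\mathbf 1_{\{z\notin A_t\}}\prod_{y\in A_t}(1-\theta h(y)).
\]
Then $Z_0=1$ and $Z_t\le Z_{t-1}(1-\theta h(Y_t))$. If $z\notin A_{t-1}$, then $h$ is $P$-harmonic on $A_{t-1}$, so $\EE[h(Y_t)\mid A_{t-1}]=p$ by optional stopping. Hence $\EE Z_t\le(1-\theta p)^t\le e^{-\theta tp}$.

On the other hand, $1-a\ge e^{-a/(1-\theta)}$ for $0\le a\le\theta$, so $Z_t\ge e^{-\theta H/(1-\theta)}$ whenever $z\notin A_t$. Therefore
\[
\PP(z\notin A_t)\le\exp\Bigl\{-\theta tp+\frac{\theta H}{1-\theta}\Bigr\}.
\]
Take $\theta=1-\sqrt{H/(tp)}$.
\end{proof}

\subsection{Upper bound for uniform driving}

Return to the ball, with $r\ge2$, and set $h=0$ outside $B_r$. We need a lower bound on $H$ and an upper bound on $H/p$. Both come from one identity. Write
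\[
\Delta\varphi(y)=\frac1{2d}\sum_{e\in\Z^d,\ |e|=1}\bigl(\varphi(y+e)-\varphi(y)\bigr),
\]
and let $X$ be the point at which simple random walk from $z$ exits $B_r$, so that $r\le|X|<r+1$. Let $G(y,z)$ be the expected number of visits to $z$ by a walk from $y$ before it exits. By reversibility and the Markov property, $G(z,y)=G(y,z)=h(y)/\kappa$, where $\kappa=1/G(z,z)\in(0,1]$. Summing the expected increments of a function $\varphi:\Z^d\to\R$ along the walk from $z$ gives Dynkin's formula
\begin{equation}\label{eq:dynkin}
\sum_y h(y)\Delta\varphi(y)=\kappa\bigl(\EE\varphi(X)-\varphi(z)\bigr).
\end{equation}
Our first test function is $|y|^2$, whose Laplacian is $1$:
\begin{equation}\label{eq:H}
H=\kappa\,\EE\bigl(|X|^2-|z|^2\bigr)\le4r^2.
\end{equation}

\begin{lemma}\moniker{Total hitting probability}\label{l.mass}
For every $z\in B_r$ we have $H\ge r/(2d)$.
\end{lemma}

\begin{proof}
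The function $\psi(y)=\max(|y|-|z|,0)$ is convex, so $\Delta\psi\ge0$. Moreover $\Delta\psi(z)\ge1/(2d)$. This is clear if $z=0$. Otherwise, a step from $z$ that increases $|z_i|$ raises the norm by at least $|z_i|/|z|$, and $\sum_i|z_i|\ge|z|$. Since $|X|^2-|z|^2\ge r\psi(X)$, equations \eqref{eq:H} and \eqref{eq:dynkin} give
\[
H\ge r\kappa\,\EE\psi(X)=r\sum_yh(y)\Delta\psi(y)\ge r\Delta\psi(z)\ge\frac r{2d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fill}]
We have $H\le Rp$ for every $z\in B_r$. For uniform driving this holds because $p=H/N$. For central driving $p=h(0)$, and the inequality is Lemma~\ref{l.mean} below. So for $t\ge R$ we have $tp\ge H$ and
\[
(\sqrt{tp}-\sqrt H)^2\ge H\bigl(\sqrt{t/R}-1\bigr)^2\ge\frac r{2d}\bigl(\sqrt{t/R}-1\bigr)^2.
\]
Apply Lemma~\ref{l.hole} and sum over $z$.
\end{proof}

\subsection{Upper bound for central driving}

It remains to show that the average of $h$ over the ball is at most about $h(0)$. In $\R^d$ this follows by testing against the radial function that vanishes to second order on the sphere and whose Laplacian is a constant minus a point mass at the origin. Levine and Peres \cite{LP} build its lattice analogue from the Green function of $\Z^d$. We instead keep the continuum function, and perturb it so that its discretization errors away from the origin all have the same sign.

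\begin{lemma}\moniker{A test function}\label{l.test}
For each $r\ge2$ there is an even function $\varphi:\Z^d\to[0,\infty)$ such that, with $m=\Delta\varphi-1$,
\begin{align}
0\le m(y)&\le Cr^d|y|^{-d-2}&&\text{for }y\ne0,\label{eq:sign}\\
\varphi(y)&\le C\bigl(1+(|y|-r)^2\bigr)&&\text{for }|y|\ge r/2.\label{eq:flat}
\end{align}
\end{lemma}

\begin{proof}
Let $F(s)=-2\int_1^sv^{1-d}\,dv$. On $\R^d\setminus\{0\}$, the functions $F(|y|)$ and $|y|^{-d}$ have classical Laplacians $0$ and $2d|y|^{-d-2}$. Their fourth derivatives are $O(|y|^{-d-2})$ and $O(|y|^{-d-4})$. By Taylor's theorem, for $|y|\ge2$,
\[
\Delta\bigl[F(|y|)\bigr]=O(|y|^{-d-2}),\qquad
\Delta\bigl[|y|^{-d}\bigr]=|y|^{-d-2}+O(|y|^{-d-4}).
\]
Also let $b(y)=(4d)^{-\|y\|_1}$. Each $y\ne0$ has a neighbor at which $b$ equals $4d\,b(y)$, so $\Delta b(y)\ge b(y)>0$. Set
\[
f(y)=F(|y|)+K|y|^{-d}+L\,b(y),
\]
with the first two terms read as $0$ at the origin. Choose $K$ so large that the sum of those two terms has nonnegative discrete Laplacian outside a finite set. Then choose $L\ge1$ so large that $\Delta f\ge0$ at the nonzero points of that set. Both constants depend only on $d$, and $0\le\Delta f(y)\le C|y|^{-d-2}$ for $y\ne0$. Hence
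\[
\varphi(y)=|y|^2-r^2+r^d\bigl(f(y)-F(r)\bigr)
\]
satisfies \eqref{eq:sign}, since $m=r^d\Delta f$.

The function $U(s)=s^2-r^2+r^d(F(s)-F(r))$ has $U(r)=U'(r)=0$ and $U''(s)=2+2(d-1)(r/s)^d$. So $U\ge0$, and $U(s)\le C(s-r)^2$ for $s\ge r/2$. Now $\varphi(0)=U(1)-1+Lr^d\ge0$, and for $y\ne0$,
\[
\varphi(y)=U(|y|)+r^d\bigl(K|y|^{-d}+L\,b(y)\bigr).
\]
The last term is nonnegative, and is at most $C$ when $|y|\ge r/2$. This proves $\varphi\ge0$ and \eqref{eq:flat}.
\end{proof}

Because of the sign in \eqref{eq:sign}, we only need a lower bound on the increments of $h$ around the center of the test function. We get one by moving that center to a point where a paraboloid touches $h$ from below. This quadratic penalization is borrowed from the theory of viscosity solutions \cite{CIL}.

\begin{lemma}\moniker{Mean value inequality}\label{l.mean}
There is a constant $C_0=C_0(d)$ such that for all large $r$ and all $z\in B_r$,
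\[
H\le\Bigl(1+C_0\frac{\log r}r\Bigr)N\,h(0).
\]
\end{lemma}

\begin{proof}
Take $\varphi$ and $m$ from Lemma~\ref{l.test}. In the sum of $\Delta\varphi$ over $B_r$, everything cancels except the contributions of the $O(r^{d-1})$ edges leaving $B_r$. Each of these is $O(1)$ by \eqref{eq:flat}. Thus
\[
M:=-\sum_{y\in B_r}m(y)=N-\sum_{y\in B_r}\Delta\varphi(y)=N+O(r^{d-1}).
\]
In particular $M$ is positive and of order $r^d$ for large $r$. It suffices to prove
\begin{equation}\label{eq:goal}
H\le Mh(0)+C\log r,
\end{equation}
because by Lemma~\ref{l.mass} the last term is $O(H\log r/r)$ and can be moved to the left side. We may assume that $Mh(0)\le H$.

If $|x|\le r/2$, then $|X-x|$ is at least $r/2$ and within $1+|x|$ of $r$. By \eqref{eq:flat} there is a constant $D=D(d)\ge16$ such that $\varphi(X-x)\le D(1+|x|^2)$ for all such $x\in\Z^d$. Apply \eqref{eq:dynkin} to $\varphi(\,\cdot-x)$, using $\varphi\ge0$ and $\kappa\le1$, to get
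\begin{equation}\label{eq:shift}
H+\sum_{y\in B_r}m(y)h(x+y)\le D(1+|x|^2)\qquad\text{for }|x|\le r/2.
\end{equation}
Here we dropped the terms with $y\notin B_r$, which are nonnegative by \eqref{eq:sign}.

Now let $x\in\Z^d$ minimize $Mh(x)+D|x|^2$. Comparing with the origin and using \eqref{eq:H},
\begin{equation}\label{eq:min}
Mh(x)+D|x|^2\le Mh(0)\le H\le4r^2,
\end{equation}
so $|x|\le r/2$. Comparing with $x+y$,
\[
h(x+y)\ge h(x)-\frac DM\bigl(2x\cdot y+|y|^2\bigr).
\]
This is an equality at $y=0$, the only point where $m$ can be negative. So we may multiply by $m(y)$ and sum over $y\in B_r$. The linear terms cancel because $m$ is even, leaving
\[
\sum_{y\in B_r}m(y)h(x+y)\ge-Mh(x)-\frac DM\sum_{y\in B_r}m(y)|y|^2\ge-Mh(x)-C\log r.
\]
The last step uses \eqref{eq:sign} and $\sum_{0<|y|<r}|y|^{-d}\le C\log r$. Substituting into \eqref{eq:shift} gives $H\le Mh(x)+D|x|^2+C\log r$. Now \eqref{eq:goal} follows from the first inequality in \eqref{eq:min}.
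\end{proof}

This completes the proof of Theorem~\ref{t.fill}. The sandpile argument in \cite[Lemma 9]{LL} gives Lemma~\ref{l.mean} without the logarithm, but the logarithm has no effect on Corollary~\ref{c.ball}.

\subsection{Upper bound for the torus}

Lemma~\ref{l.hole} also covers uniform driving on $V=\Z_n^d\setminus\{0\}$ with the sink at $0$. As in \cite{BS}, symmetry determines $H$. The reflection $y\mapsto z-y$ exchanges $z$ with the sink, so $h(y)+h(z-y)=1$ and $H=n^d/2$. Thus $p=H/\#V\ge\frac12$, and for $t\ge n^d$,
\[
\PP(\Tfill>t)\le n^d\exp\bigl\{-\tfrac12(\sqrt t-n^{d/2})^2\bigr\}.
\]
By Theorem~\ref{t.sst}, $\tmix(\eps)\le n^d+C\sqrt{n^d\log n}$ for large $n$. This implies \cite[Corollary 6]{LL}.

\section{The cutoff conjecture}

We have not aimed at the best error term. Levine and Liang remark that the methods developed for logarithmic fluctuations of IDLA, such as those of \cite{JLS1,JLS2}, reach any exponent above $1-\frac1d$ when $d\ge2$.

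They also conjecture that for uniform driving and a constant sleep rate in $(0,\infty)$, the ratio $\tmix(\eps)/N$ tends to the critical density of ARW on $\Z^d$, which is less than $1$. This is proved for $d=1$ in \cite{HJJM}, and we know of no proof for $d\ge2$. Since $\Tfill\ge N$, no estimate of the fill time alone can establish it.

\end{document}
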